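\documentclass[12pt, a4paper, reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\Z{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\EM}{{\mathsf H}}
\newcommand{\Sq}{{\mathrm{Sq}}}
\newcommand{\cSq}{\overline{\mathrm{Sq}}{}}
\newcommand{\Arf}{\operatorname{Arf}}

\title{H-spaces and smooth manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of \textsc{Browder}, a simply connected finite H-space has the homotopy type
of a closed smooth manifold if its dimension is not congruent to $2$ modulo $4$. In the
remaining dimensions one meets a Kervaire invariant. We prove that every simply connected
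finite H-space with primitively generated mod $2$ cohomology is homotopy equivalent to a
closed parallelizable manifold, whatever its dimension.

Assuming only that the mod $2$ homology ring is associative, we reach the same conclusion
in all dimensions outside an explicit set of density zero, and also whenever the cohomology
has a simple system of generators of degree at most one sixth of the dimension. In contrast
to the theorem of \textsc{Bauer, Kitchloo, Notbohm} and \textsc{Pedersen} on loop spaces,
the multiplication need not even be homotopy associative.
\end{abstract}

\maketitle

\section*{Introduction}

\textsc{Hopf} \cite{Ho} asked what a continuous multiplication forces on a closed oriented
manifold. If the left and right translations have non-zero degree, in which case one speaks
of a \emph{$\Gamma$-structure}, he found that the rational cohomology is an exterior algebra
on odd generators. \textsc{Hanke} and \textsc{Quast} \cite{HQ} proved the converse for
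nilpotent manifolds. Here we consider the complementary problem: does a multiplication on a
finite complex force it to be a smooth manifold, up to homotopy?

A $\Gamma$-structure is not enough. \textsc{Kervaire}'s manifold \cite{Ke} is simply
connected and has the cohomology ring of $S^5\times S^5$. It therefore has a
$\Gamma$-structure by \cite{HQ}, but it is not homotopy equivalent to any closed smooth
manifold.

For multiplications with a unit the problem goes back to the beginnings of surgery theory.
A \emph{finite H-space} is a connected finite CW complex $X$ with a unital multiplication
$\mu:X\times X\to X$. \textsc{Browder} showed that $X$ satisfies Poincar\'e duality
\cite{B1}, in a dimension that we call $n$. He also showed that a simply connected $X$ is
homotopy equivalent to a closed smooth manifold if $n\not\equiv 2 \bmod 4$ \cite{B2}.
Whether every finite H-space has this property has been an open question since then.
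\textsc{Pedersen} \cite{Pe} smoothed H-spaces that admit suitable circle fibrations, and
\textsc{Cappell} and \textsc{Weinberger} \cite{CW} found topological manifold models for
certain fundamental groups. The strongest general result is due to \textsc{Bauer, Kitchloo,
Notbohm} and \textsc{Pedersen} \cite{BKNP}: every finite \emph{loop space} is homotopy
equivalent to a closed parallelizable manifold. Their proof rests on the theory of
$p$-compact groups and so needs a classifying space.

We remove the restriction on the dimension from Browder's theorem under hypotheses that
concern only the Hopf algebra $H^*(X;\Z/2)$.

\begin{thm}\label{main}
Let $X$ be a simply connected finite H-space such that $H^*(X;\Z/2)$ is primitively
generated. Then $X$ is homotopy equivalent to a closed parallelizable smooth manifold.
\end{thm}

A coassociative Hopf algebra which is an exterior algebra on odd generators is primitively
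generated \cite{MM}. Hence:

\begin{cor}\label{torsionfree}
Let $X$ be a simply connected finite H-space without $2$-torsion in its integral homology.
If the ring $H_*(X;\Z/2)$ is associative, then $X$ is homotopy equivalent to a closed
parallelizable smooth manifold.
\end{cor}

Associativity of $H_*(X;\Z/2)$ is the customary hypothesis in the mod $2$ theory of finite
H-spaces, and it is weaker than primitive generation. Our second theorem assumes nothing
else. To state it we need some notation. Suppose that $X$ is simply connected and not
contractible. \textsc{Jeanneret} and \textsc{Lin} \cite{JL} showed that, under this
hypothesis, the first non-trivial homotopy group of $X$ lies in a degree $d\in\{3,7\}$. By
\textsc{Borel}'s theorem \cite{Bo}, the algebra $H^*(X;\Z/2)$ is a tensor product of
algebras $\Z/2[z_i]/(z_i^{2^{r_i}})$. Let $D$ be the largest degree of a non-zero class
$z_i^{2^s}$. Finally, let $\nu(m)$ be the number of ones in the binary expansion of $m$.

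\begin{thm}\label{associative}
Let $X$ be a simply connected non-contractible finite H-space of dimension $n$ such that
$H_*(X;\Z/2)$ is associative. Assume that
\[
   \nu(n+2d)\ge d \qquad\text{or}\qquad n\ge 6D .
\]
Then $X$ is homotopy equivalent to a closed parallelizable smooth manifold.
\end{thm}

The first condition fails for only $O((\log N)^6)$ dimensions $n\le N$. If $\pi_3(X)\neq0$,
it fails only when $n+6$ is a power of two or a sum of two powers of two.

We do not answer Browder's question completely. Our spaces are simply connected, and we need
an associative homology ring. If the cohomology is not primitively generated, the spaces
violating both conditions of Theorem \ref{associative} remain untreated.

The proof replaces the circle fibrations of \cite{Pe,BKNP} by the translations with a bottom
sphere $S^d\to X$. These single out a Lagrangian in the middle cohomology of $X$. In Section
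\ref{SEC:form} we compute the Kervaire form on this Lagrangian, using functional operations
and Wu classes in the manner of \textsc{Browder} \cite{B3} and \textsc{Brown} \cite{Br}. The
answer involves a spherical fibration which measures how far the natural framing of $X$ is
from being translation invariant. In Section \ref{SEC:associator} we relate this fibration
to the associator of $\mu$ and show that its Stiefel--Whitney classes vanish in high
degrees. This gives Theorem \ref{associative}. In Section \ref{SEC:primitive} a sharper
bound is combined with a theorem of \textsc{Thomas} \cite{Th} to prove Theorem \ref{main}.

\section{Translations and the Kervaire form}\label{SEC:form}

Throughout, $X$ is a simply connected non-contractible finite H-space of dimension $n$ with
a strict unit, and $H_*(X;\Z/2)$ is associative. Coefficients are $\Z/2$ unless we say
otherwise. We write $\A$ for the Steenrod algebra, $\A^+$ for its augmentation ideal and
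$\cSq^i$ for the conjugate of $\Sq^i$. In stable constructions a based space stands for its
suspension spectrum, and $\varepsilon:X_+\to S^0$ is the collapse.

Besides Poincar\'e duality and $d\in\{3,7\}$ we use \textsc{Lin}'s loop space theorem
\cite{L1,L2}: the homology $H_*(\Omega X;\Z)$ is torsion free, and hence concentrated in
even degrees. In particular $\pi_d(X)=H_{d-1}(\Omega X;\Z)$ is free abelian. We fix a basis
element $a:S^d\to X$ and a class $e\in H^d(X)$ with $\langle e,a\rangle=1$. The class $e$ is
primitive and lifts to an integral class, so $\Sq^1e=0$.

The first lemma is the self-duality of \textsc{Browder} and \textsc{Spanier} \cite{BS}. It
provides the particular framing with which we work.

\begin{lem}\label{framing}
There are stable maps $t:X_+\to S^n$ and $\sigma:S^n\to X_+$ of degree one such that
$t\circ\mu:X_+\wedge X_+\to S^n$ is a duality pairing and
\begin{equation}\label{EQ:sigma}
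   t\circ\mu\circ(1\wedge\sigma)=\varepsilon\wedge 1: X_+\wedge S^n\to S^n .
\end{equation}
\end{lem}

\begin{proof}
Let $t$ represent a generator of $H^n(X;\Z)$. The shear map $(x,y)\mapsto(x,xy)$ is a
homotopy equivalence. Its inverse carries $X\times\{*\}$ to the graph of the inversion of
$X$, and the inversion is a homotopy equivalence. So the pull-back of the generator under
$\mu$ is, up to sign, Poincar\'e dual to this graph. It follows that $t\circ\mu$ is
non-singular on homology with coefficients in any field, and is thus a duality pairing. Now
\eqref{EQ:sigma} defines $\sigma$, and restriction to the unit of $X$ gives
$t\circ\sigma=1$.
\end{proof}

For $n=2k$ let $K=K(\Z/2,k)$, with fundamental class $\iota$. The stable homotopy group
$\pi^s_{2k}(K)$ is $\Z/2$, and its generator is detected by the functional operation
$\Sq^{k+1}$ on $\iota$. The \emph{Kervaire form}
\[
   q:H^k(X)\to\Z/2,\qquad q(u)=u\circ\sigma\in\pi_{2k}^s(K),
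\]
is a quadratic refinement of the cup product form, see \cite{B3,Br}.

\begin{lem}\label{surgery}
The space $X$ is homotopy equivalent to a closed parallelizable manifold, unless
$n\equiv 2\bmod 4$, $n\notin\{6,14,30\}$ and $\Arf(q)\neq0$.
\end{lem}

\begin{proof}
If $n\le4$, then $X\simeq S^3$. Let $n\ge5$. The class $\sigma$ is represented by a degree
one map $N\to X$ from a stably framed manifold, and we apply simply connected surgery
\cite{B4}. There is no obstruction for odd $n$. For $n\equiv0\bmod 4$ the signatures of $N$
and $X$ both vanish. For $n\equiv2\bmod4$ the obstruction is the sum of $\Arf(q)$ and the
Kervaire invariant of $N$. We can remove the second summand by taking the connected sum with
a further copy of $N$, mapped to a point. In dimensions $6$, $14$ and $30$ there are framed
manifolds of Kervaire invariant one \cite{B3}, and the whole obstruction can be removed in
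the same way.

The resulting manifold is stably parallelizable. For even $n$ it is parallelizable, since
its Euler characteristic is zero. For odd $n$ it is parallelizable if $n\in\{3,7\}$ or if
$\frac12\dim H^*(X)$ is even \cite{BK}. One of the two holds, because $\dim H^*(X)$ is a
power of two and equals $2$ only if $n=d$.
\end{proof}

From now on let $n=2k$ with $k$ odd. If $k<d$, then $H^k(X)=0$, and if $k=d$, then
$n\in\{6,14\}$. So we also assume $k>d$.

Put $\lambda=\mu\circ(a\times1):S^d\times X\to X$. Writing $s$ for the fundamental
cohomology class of a sphere, we define $\partial:H^*(X)\to H^{*-d}(X)$ by
$\lambda^*z=1\otimes z+s\otimes\partial z$. This is an $\A$-linear derivation with
$\partial e=1$.

\begin{lem}\label{lagrangian}
We have $\ker\partial=\operatorname{im}\partial$, and $\Lambda=H^k(X)\cap\ker\partial$ is a
Lagrangian for the cup product form.
\end{lem}

\begin{proof}
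As $d\in\{3,7\}$, there is a unital multiplication $\mu_0$ on $S^d$. The maps
$\mu\circ(a\times a)$ and $a\circ\mu_0$ agree on $S^d\vee S^d$. They therefore differ by an
element of $\pi_{2d}(X)$, whose Hurewicz image is the Pontryagin square $a\cdot a$. The
Hurewicz map in this degree factors through $H_{2d-1}(\Omega X;\Z)=0$, so $a\cdot a=0$.
Since $\partial$ is dual to left multiplication by $a$ in the associative ring $H_*(X)$, we
get $\partial^2=0$. The identity $z=\partial(ez)+e\,\partial z$ gives exactness.

For $u\in H^k(X)$ and $v\in H^{k+d}(X)$ we have $uv=0$, and so
$u\,\partial v=(\partial u)\,v$. By Poincar\'e duality, $u$ is orthogonal to
$\Lambda=\partial H^{k+d}(X)$ if and only if $\partial u=0$.
\end{proof}

To compute $q$ on $\Lambda$ we introduce the space
\[
   E=X\cup_\lambda(D^{d+1}\times X),
\]
which comes with a projection $\rho:E\to S^{d+1}$. Regard $a$ as a stable map $S^d\to X_+$
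with $\varepsilon\circ a=0$, and put $L=\mu\circ(a\wedge1)$. There is a stable cofibre
sequence forming the top row of
\[
\xymatrix{
 S^d\wedge X_+ \ar[r]^-{L}\ar[d]^{1\wedge\varepsilon} & X_+\ar[r]\ar[d]^{e}
   & E_+\ar[r]^-{\kappa}\ar@{-->}[d]^{\tau} & S^{d+1}\wedge X_+\ar[d]^{1\wedge\varepsilon}\\
 S^d\ar[r] & \Sigma^d\EM\ar[r] & \Sigma^d\overline{\EM}\ar[r] & S^{d+1}.
}
\]
Here $\kappa$ collapses $X$, the spectrum $\EM$ is the mod $2$ Eilenberg--MacLane spectrum,
and $\overline{\EM}$ is the cofibre of its unit. The left square commutes because
$\partial e=1$, so we can fill in a map $\tau$. Its composite with
$\Sigma^d\overline{\EM}\to S^{d+1}$ is $\rho$. The top row shows that the image of
$H^*(E)\to H^*(X)$ is $\ker\partial$, and that $\kappa^*(s\otimes z)=0$ exactly if
$z\in\operatorname{im}\partial$. Since $H^*(\overline{\EM})=\A^+$, we obtain an $\A$-linear
map of degree $d$,
\[
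    \tau:\A^+\to H^*(E),\qquad\text{with}\qquad \tau(\theta)|_X=\theta e .
\]

Let $C_\rho$ be the mapping cone of $\rho$, which is a space. The stable map $\tau$ induces
a map $C_\rho\to\Sigma^{d+1}\EM$. This is a class $\xi\in H^{d+1}(C_\rho)$ with
\begin{equation}\label{EQ:cone}
   \theta\xi=\delta\,\tau(\theta)\qquad\text{for }\theta\in\A^+ .
\end{equation}
The coboundary $\delta:H^i(E)\to H^{i+1}(C_\rho)$ is an isomorphism for $i\geq d+1$.

In general the framing $\sigma$ is not invariant under translation by $a$, that is, the
class $a\cdot\sigma=L\circ(1\wedge\sigma)\in\pi^s_{n+d}(X_+)$ need not vanish. Under the
duality of Lemma \ref{framing} it corresponds to
\[
   g=t\circ\mu\circ\big(1\wedge(a\cdot\sigma)\big):X_+\wedge S^{d}\wedge S^n\to S^n .
\]
Let $M$ be the $n$-fold desuspension of the cone of $g$, and let $i_M:S^0\to M$ be its
bottom cell. The image of $a\cdot\sigma$ in $\pi_{n+d}(X_+\wedge M)$ is dual to the
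composite of $g$ with the inclusion into its cone, so it is zero. Hence there is a class
\begin{equation}\label{EQ:sigmaE}
   \sigma_E\in\pi_{n+d+1}(E_+\wedge M)\qquad\text{with}\qquad
   (\kappa\wedge1)\circ\sigma_E=1\wedge\sigma\wedge i_M .
\end{equation}

The adjoint of $g$ is a map $X_+\wedge S^d\to Q_0S^0\simeq SG$. It classifies a stable
spherical fibration over the suspension of $X_+\wedge S^d$, whose Thom spectrum is $M$. Let
$U\in H^0(M)$ be the Thom class, and define $w_j$ by $\Sq^jU=w_jU$. The Wu class $v_j$,
given by $\cSq^jU=v_jU$, is congruent modulo decomposables to $w_j$ if $j$ is a power of two
and to $0$ otherwise. Products vanish in a suspension, so for $j>0$
\begin{equation}\label{EQ:Wu}
  \cSq^jU=\begin{cases} w_jU & \text{if $j$ is a power of two,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{prop}\label{formula}
Suppose that $\cSq^{k+1}U=0$. Then for all $u\in H^k(E)$
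\[
   q(u|_X)=\sum_{j=0}^{k}\big\langle u\,\tau(\cSq^{k+1-j})\otimes\cSq^jU,\ \sigma_E\big\rangle .
\]
\end{prop}

\begin{proof}
Let $\Delta$ be the diagonal of $E_+$, and consider
\[
  \gamma=(u\wedge\tau\wedge1)\circ(\Delta\wedge1)\circ\sigma_E:
  S^{n+d+1}\to K\wedge\Sigma^d\overline{\EM}\wedge M .
\]
The map of spaces $(u\wedge\rho)\circ\Delta:E_+\to K\wedge S^{d+1}$ factors through
$E/X=S^{d+1}\wedge X_+$. Contracting $D^{d+1}$ to the base point of its boundary shows that
the induced map is homotopic to the suspension of $u|_X$. Let
$\gamma_1:S^{n+d+1}\to K\wedge S^{d+1}$ be the suspension of $u|_X\circ\sigma$. By
\eqref{EQ:sigmaE}, the composite of $\gamma$ with the map to $K\wedge S^{d+1}\wedge M$ is
$\gamma_1\wedge i_M$. Writing $Z$ for the cone of $\gamma_1$, we obtain a map of cofibre
sequences
\[
\xymatrix{
  K\wedge S^{d+1}\ar[r]\ar[d]^{1\wedge1\wedge i_M} & Z\ar[r]\ar[d]^{\varphi}
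      & S^{n+d+2}\ar[d]^{\Sigma\gamma}\\
  K\wedge S^{d+1}\wedge M\ar[r] & K\wedge\Sigma^{d+1}\EM\wedge M\ar[r]
      & K\wedge\Sigma^{d+1}\overline{\EM}\wedge M .
}
\]
The map $\Sigma^d\overline{\EM}\to S^{d+1}$ is zero in homology and $i_M$ is injective in
homology. Hence $\gamma_1$ is zero in homology, and the cone cell defines a non-zero class
$o\in H^{n+d+2}(Z)$.

Let $z\in H^{d+1}(\Sigma^{d+1}\EM\wedge M)$ be the product of the fundamental class and $U$.
By the Cartan formula and the definition of the conjugation,
\begin{equation}\label{EQ:relation}
   \sum_{i=0}^{k+1}\Sq^i\big(\iota\otimes\cSq^{k+1-i}z\big)=\Sq^{k+1}\iota\otimes z=0 .
\end{equation}
We apply $\varphi^*$ to each summand.

For $i=k+1$ the class $\varphi^*(\iota\otimes z)$ extends $\iota\otimes s$, so the summand
becomes $q(u|_X)\cdot o$.

For $1\le i\le k$ the class $\varphi^*(\iota\otimes\cSq^{k+1-i}z)$ restricts to zero on
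$K\wedge S^{d+1}$ and has degree less than $n+d+2$. It is therefore zero.

For $i=0$ we expand $\cSq^{k+1}z$ by the Cartan formula. The term containing $\cSq^{k+1}U$
vanishes by assumption. All other terms are pulled back from
$\Sigma^{d+1}\overline{\EM}\wedge M$, so they can be evaluated on $\Sigma\gamma$. This
summand thus becomes $o$ times the right hand side of the asserted formula.

The proposition now follows from \eqref{EQ:relation}.
\end{proof}

\begin{cor}\label{cases}
If $\Arf(q)\ne0$, then at least one of the following holds.
\begin{enumerate}[\rm (A)]
\item The number $j=k+1$ is a power of two and $w_j\neq0$.
\item There is a power of two $j\le k$ such that $w_j\ne0$, $\cSq^{k+1-j}e\neq0$ and
$H^{j-2d-1}(X)\ne0$. The degree $p$ of $\cSq^{k+1-j}e$ satisfies $n=2j+2p-2d-2$.
\item We have $\tau(\cSq^{k+1})\neq0$. In this case $\A^+e$ contains a non-zero class whose
degree $p$ satisfies $n\le4p-2d-2$.
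\end{enumerate}
\end{cor}

\begin{proof}
Suppose that (A) and (B) fail and that $\tau(\cSq^{k+1})=0$. By \eqref{EQ:Wu}, Proposition
\ref{formula} applies, and only the summands in which $j$ is a power of two with $w_j\ne0$
can contribute. Fix such a $j$ and put $\theta=\cSq^{k+1-j}$. The class $u|_X\cdot\theta e$
has degree $n+d+1-j$ and lies in $\ker\partial=\operatorname{im}\partial$. It vanishes,
because either $\theta e=0$ or $H^{n+2d+1-j}(X)\cong H^{j-2d-1}(X)=0$. So $u\,\tau(\theta)$
is in the image of $\kappa^*$. Then the summand is zero by \eqref{EQ:sigmaE}, since
$i_M^*\cSq^jU=0$. Thus $q$ vanishes on the Lagrangian $\Lambda$, and $\Arf(q)=0$.

It remains to prove the second sentence of (C). We have $\tau(\Sq^{k+1})=0$, by
\eqref{EQ:cone} and $k>d$. Hence $\Sq^i\tau(\theta)\neq0$ for some admissible monomial
$\Sq^i\theta$ of degree $k+1$ with $\theta\in\A^+$. Admissibility gives $i>\deg\theta$. If
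$\theta e$ were zero, we would have $\tau(\theta)=\kappa^*(s\otimes z)$ with
$\deg z=\deg\theta-1<i$, and so $\Sq^i\tau(\theta)=0$. Therefore $\theta e\ne0$. Its degree
$p$ is also that of $\tau(\theta)$, so $i\le p$ and $k+1\le2p-d$.
\end{proof}

\section{Stiefel--Whitney classes of the associator}\label{SEC:associator}

The map $g$ is only defined stably. We now express it through the two bracketings
$f_1,f_2:X^3\to X$, given by $f_1(x,x',x'')=x(x'x'')$ and $f_2(x,x',x'')=(xx')x''$. These
are maps of spaces, which makes the instability of Steenrod squares available.

Let $T$ be obtained from $X$ by attaching the two ends of $X^3\times[0,1]$ along $f_1$ and
$f_2$. Associativity of $H_*(X)$ means that $f_1^*=f_2^*$. So there is an exact sequence
\[
    0\to I\to H^*(T)\to H^*(X)\to0,\qquad I=H^*(T,X).
\]
Since $T/X$ is a suspension, $I^2=0$. In particular $I$ is a module over $H^*(X)$. Let
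$\omega\in H^n(X)$ be the top class.

\begin{lem}\label{associator}
Let $\tilde\omega\in H^n(T)$ be any lift of $\omega$, and let $j>0$. If
$\Sq^j\tilde\omega=0$, then $w_j=0$.
\end{lem}

\begin{proof}
Put $Y=X_+\wedge S^d\wedge S^n$ and $\eta=1\wedge a\wedge\sigma:Y\to X^3_+$. By definition
$g=tf_1\eta$. Equation \eqref{EQ:sigma} and $\varepsilon\circ a=0$ give $tf_2\eta=0$. Hence
$g=t(f_1-f_2)\eta$.

Let $W$ be the cone of $(f_1-f_2)\eta$. It maps to the cone $T_+$ of $f_1-f_2$, and also to
the cone $\Sigma^nM$ of $g$. The pull-backs of $\tilde\omega$ and of $U$ to $W$ both
restrict to $\omega$. They are equal, because $H^n(\Sigma Y)=0$. Therefore $\Sq^jU$ pulls
back to zero. But $\Sq^jU$ comes from $H^*(\Sigma Y)$, and $H^*(\Sigma Y)\to H^*(W)$ is
injective because $f_1^*=f_2^*$. So $\Sq^jU=0$.
\end{proof}

\begin{prop}\label{bound}
We have $w_j=0$ for $j>2D$.
\end{prop}

\begin{proof}
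Let $x_1,\dots,x_r$ be the non-zero classes $z_i^{2^s}$. They form a simple system of
generators, which means that the square-free monomials in them are a basis of $H^*(X)$.
Choose lifts $\tilde x_\alpha\in H^*(T)$ and put $\tilde\omega=\tilde x_1\cdots\tilde x_r$.

Each $\Sq^i\tilde x_\alpha$ is the sum of a polynomial in the $\tilde x_\beta$ and an
element of $I$, which we call an \emph{error}. As $T$ is a space, only $i\le\deg x_\alpha$
matters, so the error has degree at most $2\deg x_\alpha$. Likewise $\tilde x_\alpha^2$ is
the sum of a linear expression in the $\tilde x_\beta$ and an error of degree
$2\deg x_\alpha$.

Expand $\Sq^j\tilde\omega$ by the Cartan formula and then remove repeated factors one at a
time. This process ends, since each removal lowers the number of factors. No square-free
monomial is left over, as these have degree at most $n$. So $\Sq^j\tilde\omega$ is a sum of
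products of an error with a class in $H^*(X)$. Such a product is zero in degrees above
$2D+n$. Now apply Lemma \ref{associator}.
\end{proof}

\begin{lem}\label{digits}
Let $z$ be a cohomology class of degree $c\ge3$ of a space, with $\Sq^1z=0$, and let
$\theta\in\A$ be homogeneous. Then either $\nu(\deg\theta z-1)\le c-2$, or $\theta z$ is a
sum of squares of classes in $\A z$.
\end{lem}

\begin{proof}
We may assume that $\theta=\Sq^{i_1}\cdots\Sq^{i_r}$ is admissible. The case $r=0$ is clear.
Otherwise put $a_s=i_s-2i_{s+1}$, with $i_{r+1}=0$, so that $\sum a_s$ is the excess. If
$a_r=1$ or the excess is greater than $c$, then $\theta z=0$. If the excess is $c$, then
$\theta z$ is a square. In the remaining case
\[
   \deg\theta z-1=\Big(c-1-\sum a_s\Big)+\sum a_s2^s
\]
is a sum of $c-1$ powers of two. Two of them are equal, because $a_r\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{associative}]
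Suppose that the conclusion fails. By Lemma \ref{surgery} one of the cases of Corollary
\ref{cases} occurs. We show that in each of them $n<6D$ and $\nu(k+d)\le d-1$. This
suffices, as $\nu(n+2d)=\nu(k+d)$.

The classes in $\A e$ are primitive. By \cite[\S4]{MM}, a non-zero primitive class is, for
some $s\ge0$, indecomposable in the Hopf algebra of $2^s$-th powers. This algebra is
generated by the $z_i^{2^s}$. Hence $p\le D$ in cases (B) and (C). Proposition \ref{bound}
gives $j\le2D$ in cases (A) and (B). So $n<6D$ in all cases.

In case (A) we have $\nu(k+d)\le1+\nu(d-1)\le d-1$.

In case (B) we have $H^{j-2d-1}(X)\neq0$, so $j$ is even and $p=k+d+1-j$ is odd. Lemma
\ref{digits} for $z=e$ gives $\nu(p-1)\le d-2$. Thus $\nu(k+d)=\nu(p-1+j)\le d-1$.

In case (C) we use the class $\xi$ from \eqref{EQ:cone}. The class $\tau(\Sq^1)$ restricts
to $\Sq^1e=0$, so it is a multiple of $\kappa^*(s\otimes1)=0$. Hence $\Sq^1\xi=0$. On the
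other hand $\cSq^{k+1}\xi\neq0$, and its degree $k+d+2$ exceeds $2d+2$. Classes of $C_\rho$
of degree greater than $d+1$ come from $\Sigma E$ and have square zero. So Lemma
\ref{digits} gives $\nu(k+d+1)\le d-1$. Since $k+d$ is even, $\nu(k+d)\le d-2$.
\end{proof}

\section{Primitively generated cohomology}\label{SEC:primitive}

In this section $H^*(X)$ is primitively generated. This implies that $H_*(X)$ is
associative. Let $P\subset H^*(X)$ be the $\A$-module of primitive classes, and let $S$ be
the set of all $m$ with $P^m\ne0$. A homogeneous basis of $P$ is a simple system of
generators \cite{MM}, so
\[
     n=\sum_m m\cdot\dim P^m .
\]
If we subtract from $n$ some distinct elements of $S$, the remainder is thus a sum of
elements of $S$. In particular it is zero or at least $d$.

\textsc{Thomas} \cite{Th} proved the following for finite H-spaces with primitively
generated mod $2$ cohomology: if $m>i>0$ and $\binom{m-i}{i}$ is odd, then
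$P^m=\Sq^iP^{m-i}$ and $\Sq^iP^m=0$. We only need $i=2^b$, where the condition says that the
binary digit of $m$ in position $b$ is zero. The $\Sq^{2^b}$ generate $\A$, so we obtain:
\begin{enumerate}[\rm (T1)]
\item If $m\in S$, $2^b<m$ and the digit of $m$ in position $b$ is zero, then $m-2^b\in S$.
\item If $x\in P$, $\theta\in\A$ and $\theta x\neq0$, then
$\nu(\deg\theta x)\le\nu(\deg x)$.
\end{enumerate}

\begin{lem}\label{closure}
Let $m\in S$ with $2^s\le m<2^{s+1}$.
\begin{enumerate}[\rm (a)]
\item The set $S$ contains $2^s+2^{\nu(m)-1}-1$ and $2^{\nu(m)}-1$. In particular
$\nu(m)\ge\nu(d)$.
\item If $m\neq2^{s+1}-1$, then $S$ contains $2^s-1$ and a number $2^s+2^b-1\le m$ with
$b<s$.
\item If $m=2^s+2^b-1$ with $b<s$, then $S$ contains $c\,2^b-1$ for all
$2\le c\le2^{s-b}+1$.
\end{enumerate}
\end{lem}

\begin{proof}
By (T1) we may shift a binary one to the right whenever its right neighbour is a zero. This
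gives (a). For (b), apply (T1) repeatedly to the lowest zero digit. The number stays at
least $2^s$ until it has the form $2^s+2^b-1$, and the next step gives $2^s-1$.

For (c) write $c\,2^b-1=N2^b+(2^b-1)$ and use downward induction on $N$, starting from
$N=2^{s-b}$. Let $1\le N<2^{s-b}$, and let $2^i$ be the largest power of two dividing $N$.
Then $N+2^i\le2^{s-b}$ has a zero in position $i$, so (T1) applies.
\end{proof}

Here is the sharper form of Proposition \ref{bound}.

\begin{prop}\label{witness}
Let $j\ge16$ be a power of two with $w_j\ne0$. Then there is an $m\in S$ such that either
$m\ge j$, or $j/2<m<j$ and $m$ is not of the form $j/2+2^b-1$. Moreover, the elements of $S$
that are at least $3j/8-1$ add up to at least $2j-2$.
\end{prop}

\begin{proof}
We repeat the proof of Proposition \ref{bound} with a basis $x_1,\dots,x_r$ of $P$. Now each
$\Sq^i\tilde x_\alpha$, including $\tilde x_\alpha^2$, is a \emph{linear} expression in the
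$\tilde x_\beta$ plus an error. For a monomial in the generators let $N_l$ be the number of
factors whose degree has at least $l$ binary ones. By (T2), no $N_l$ increases when we
replace a factor $x_\alpha$ by a term of $\Sq^ix_\alpha$, or a pair $x_\alpha x_\alpha$ by a
term of $x_\alpha^2\in P$.

By Lemma \ref{associator}, the expansion of $\Sq^j\tilde\omega$ contains a non-zero product
of an error and a square-free monomial $y\in H^*(X)$. Say that the error arose from a
generator of degree $m$, and let $l=\nu(m)$. Splitting off the error used up at least one
factor of degree $m$, so $N_l(y)<N_l(\omega)$. Hence $y$ omits a generator whose degree has
at least $l$ ones, and $\deg y\le n-(2^l-1)$. The error has degree at most $2m$. Therefore
\[
     j\le 2m+1-2^{\nu(m)} .
\]
This forces $m>j/2$. For $m=j/2+2^b-1<j$ the right hand side equals $j-1$, so these values
are excluded. The first assertion follows.

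Let $m\ge j$, say $2^s\le m<2^{s+1}$. Then either $m=2^{s+1}-1\ge2j-1$, or $S$ contains both
$m$ and $2^s-1\ge j-1$. In both cases the second assertion holds.

Let $m<j$. By Lemma \ref{closure}(b), $S$ contains some $m'=j/2+2^b-1<m$ with $2^b\le j/4$.
Lemma \ref{closure}(c) provides the following distinct elements of $S$:
\[
\begin{array}{lll}
 2^b=j/4: & m,\ \ m'=3j/4-1,\ \ j/2-1, & \text{with sum}\ge 2j-2,\\[2pt]
 2^b=j/8: & m,\ \ m'=5j/8-1,\ \ j/2-1,\ \ 3j/8-1, & \text{with sum}\ge 17j/8-3,\\[2pt]
 2^b\le j/16: & m,\ \ m',\ \ j/2-1,\ \ 7j/16-1,\ \ 3j/8-1, & \text{with sum}\ge 37j/16-2 .
\end{array}
\]
Each of these sums is at least $2j-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{surgery} we may assume that $n\equiv2\bmod4$, $n\notin\{6,14,30\}$ and
$\Arf(q)\neq0$. We exclude the three cases of Corollary \ref{cases} in turn.

Put $h=(d+1)/2\in\{2,4\}$. Let $p>d$ be the degree of a non-zero class in $\A e$. Then
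$\nu(p)=\nu(d)$, by (T2) and Lemma \ref{closure}(a). Write the largest power of two below
$p$ as $Ch$, so that $C\geq2$ is a power of two. By Lemma \ref{closure}(a) and (c), the set
$S$ contains
\[
    \Pi=\{2h-1,\ 3h-1,\ \dots,\ (C+1)h-1\}.
\]
The sum of these numbers is
\begin{equation}\label{EQ:sum}
    \Sigma_\Pi=\tfrac12(C+3)Ch-C\ \ge\ \tfrac12(C+2)Ch .
\end{equation}

\smallskip
\emph{Case} (A). Here $n=2j-2$ and $j\ge32$, so $d<3j/8-1$. Proposition \ref{witness} gives
$n\ge2j-2+d$, a contradiction.

\smallskip
\emph{Case} (B). If $d=3$, the condition $H^{j-7}(X)\ne0$ gives $j\ge16$. If $d=7$, the
elements of $S$ up to $17$ are among $7,11,13,14,15$, by Lemma \ref{closure}(a). So
$H^{17}(X)=0$, and $H^{j-15}(X)\ne0$ gives $j\ge64$.

We have $\Sq^1e=0$, and for $d=7$ also $\Sq^2e\in P^9=0$. The Adem relations show that
$\cSq^i\in\A\,\Sq^1$ for odd $i$, and $\cSq^i\in\A\,\Sq^1+\A\,\Sq^2$ for $i\equiv2\bmod4$.
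Since $\cSq^{p-d}e\ne0$, it follows that $h$ divides $p-d$. Together with $\nu(p)=\nu(d)$
this gives
\[
    p=(C+1)h-1\qquad\text{and}\qquad n=2j+2(C-1)h-2 .
\]
If $p<3j/8-1$, then Proposition \ref{witness} and \eqref{EQ:sum} yield
$n\ge2j-2+2Ch$, which is false. Hence $j\le8(C+1)h/3$.

Suppose that $C\ge8$. Then $j\le2Ch$ and $\Sigma_\Pi\ge5Ch$. If $j\le Ch$, we get
$n<4Ch<\Sigma_\Pi$, which is impossible. If $j=2Ch$, then $n<6Ch$. But the number $m>Ch$ of
Proposition \ref{witness} does not lie in $\Pi$, so $n\ge\Sigma_\Pi+m>6Ch$.

Thus $C\le4$ and $j\le8h$. This leaves $d=3$ and $j=16$, with $(p,n)=(5,34)$ or $(9,42)$.
The number $m$ of Proposition \ref{witness} is $10$, $12$, $13$, $14$ or at least $16$.
\begin{itemize}
\item If $m\in\{10,12\}$, then (T1) shows that $S$ contains $3,5,6,7,9,10$. Their sum is
$40$, so $n=40$ or $n\ge43$.
\item If $m\in\{13,14\}$, then $S$ contains $11$ and $13$, and also $7$.
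\item If $m\ge16$, then the elements of $S$ that are at least $15$ add up to at least $31$.
\end{itemize}
In the last two cases we add the elements of $\Pi$, which is $\{3,5\}$ or $\{3,5,7,9\}$.
This gives $n\ge39$ for $p=5$ and $n\ge48$ for $p=9$. So all three cases are impossible.

\smallskip
\emph{Case} (C). Here $n\le4p-4h$. Moreover $p\le7Ch/4$, because $\nu(p)\le3$.

Suppose that $C\ge8$. If $p\in\Pi$, then $n<4Ch<\Sigma_\Pi$, which is impossible. If
$p\notin\Pi$, then $n\ge\Sigma_\Pi+p$, and so $\Sigma_\Pi\le3p-4h\le21Ch/4-4h$. For $C=8$
this says $44h-8\le38h$, and for $C\ge16$ it contradicts $\Sigma_\Pi\ge9Ch$. Hence $C\le4$,
that is, $p<8h$.

The table lists the remaining values of $p$ with $\nu(p)=\nu(d)$. It shows some degrees that
(T1) forces into $S$, their sum, and the upper bound $4p-4h$ for $n$.
\[
\begin{array}{c|l|l|c|c}
 d & p & \text{contained in }S & \text{sum} & 4p-4h\\ \hline
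 3 & 5 & 3,5 & 8 & 12\\
 3 & 6 & 3,5,6 & 14 & 16\\
 3 & 9 & 3,5,7,9 & 24 & 28\\
 3 & 10 & 3,5,6,7,9,10 & 40 & 32\\
 3 & 12 & 3,5,6,7,9,10,12 & 52 & 40\\ \hline
 7 & 11 & 7,11 & 18 & 28\\
 7 & 13 & 7,11,13 & 31 & 36\\
 7 & 14 & 7,11,13,14 & 45 & 40\\
 7 & 19 & 7,11,15,19 & 52 & 60\\
 7 & 21 & 7,11,13,15,19,21 & 86 & 68\\
 7 & 22,25,26,28 & 7,11,13,15,19,21,p & 86+p & \le 96
\end{array}
\]
Recall that $n\equiv2\bmod4$, and that $n$ exceeds the listed sum by $0$ or by at least $d$.
This leaves $n=14$, which we have excluded, and $d=7$, $p=11$ with $n\in\{18,26\}$. The value
$26=18+8$ would require $8\in S$, contrary to Lemma \ref{closure}(a). If $n=18$, then
$H^*(X)$ is an exterior algebra on classes of degrees $7$ and $11$. So $H^9(X)=0$ and
$\Arf(q)=0$.

All cases lead to a contradiction, and Theorem \ref{main} is proved.
\end{proof}

\begin{rem}
Associativity of $H_*(X)$ entered through the results of \cite{JL,L2}, through the identity
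$\partial^2=0$, and through the surjectivity of $H^*(T)\to H^*(X)$. Primitive generation
entered through the theorem of Thomas and through the linearity used in Proposition
\ref{witness}. Property (T1) does not hold for the degrees of the generators of an arbitrary
finite H-space. For instance, the mod $2$ cohomology of $\mathsf E_8$ has a generator of
degree $9$ and none of degree $7$. A substitute for Section \ref{SEC:primitive} is therefore
needed to settle the cases left open by Theorem \ref{associative}.
\end{rem}

\end{document}
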